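\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Elementary proofs of magnetic inequalities]
{Elementary proofs of sharp periodic and magnetic interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\normalfont\fontsize{8}{10}\selectfont{\bfseries Abstract.}
The sharp magnetic interpolation inequality of Ilyin, Laptev, Loss and Zelik
is shown to follow from the triangle inequality for a plane curve. Its
exponential correction term is obtained for all relevant fluxes without
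numerical calculation. Short proofs are also given for the refined inequality
for functions of mean zero and for the matrix inequality behind the magnetic
Lieb--Thirring estimates.}
\end{quote}

\section{Introduction}\label{sec1}

Hardy \cite{Hardy} observed that Carlson's inequality \cite{Carl}
$$
\biggl(\,\sum_{k=1}^\infty c_k\biggr)^2\le
\pi\biggl(\,\sum_{k=1}^\infty c_k^2\biggr)^{1/2}
\biggl(\,\sum_{k=1}^\infty k^2c_k^2\biggr)^{1/2}
$$
amounts to the bound $\|u\|_\infty^2\le\|u\|\|u'\|$ for $2\pi$-periodic
functions of mean zero. Here $\|\cdot\|$ is the $L_2$-norm over a period.
This bound is proved by integrating $(u^2)'$, and the purpose of the present
paper is to show that the same device reaches considerably further.

In \S\,\ref{sec2} we use it to prove the refinement
\begin{equation}\label{rem}
\|u\|_\infty^2\le\|u\|\|u'\|-\frac1\pi\|u\|^2,
\qquad \int_0^{2\pi}u\,dx=0,
\end{equation}
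which was derived by means of Green's functions in \cite{BDZ}, \cite{IZ}
and \cite{ILLZ}.

Our main subject is the magnetic inequality of Ilyin, Laptev, Loss and Zelik
\cite[Theorem 3.1]{ILLZ}. For a real periodic potential $a\in L_1(0,2\pi)$ put
$$
Du=iu'-au,\qquad \alpha=\frac1{2\pi}\int_0^{2\pi}a(x)\,dx,
$$
and call a $2\pi$-periodic function $u$ \emph{admissible} if it is absolutely
continuous and $Du\in L_2(0,2\pi)$. The theorem says that for
$\alpha\notin\mathbb Z$ all admissible functions satisfy
\begin{equation}\label{magn}
\|u\|_\infty^2\le K(\alpha)\|u\|\|Du\|,
\end{equation}
with the sharp constant
\begin{equation}\label{K}
K(\alpha)=
\begin{cases}
|\sin2\pi\alpha|^{-1},&0<\dist(\alpha,\mathbb Z)<1/4,\\
1,&1/4\le\dist(\alpha,\mathbb Z)\le1/2.
\end{cases}
\end{equation}
An extremal exists in the first case only, and it is unique up to the
symmetries of the problem.

The proof in \cite{ILLZ}, repeated in \cite{IL}, has four steps. The Green's
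function of $D^2+\lambda$ is expanded in eigenfunctions, the series is summed,
a variational theorem from \cite{IZ} expresses $K(\alpha)$ as a supremum over
$\lambda$, and this supremum is computed. A series solution of the additive
form of the problem is attributed in \cite{DELL} to Galunov and
Oleinik \cite{GO}; we know their note only through that account.

The proof in \S\,\ref{sec3} needs none of these steps. It starts from the
observation that \eqref{K} can be written as
\begin{equation}\label{Kdist}
\frac1{K(\alpha)}=\dist\bigl(e^{2\pi i\alpha},[0,\infty)\bigr).
\end{equation}
After a change of gauge and a normalization, the square of $u$ is a curve
that joins $e^{-2\pi i\alpha}$ to $e^{2\pi i\alpha}$ and meets the ray
$[0,\infty)$. Its length is at most $2\|u\|\|Du\|/\|u\|_\infty^2$, and this
is already \eqref{magn}. The threshold $1/4$ is where the nearest point of
the ray becomes its endpoint.

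In \S\,\ref{sec4} we prove the refined form of \eqref{magn} stated in
\cite[Theorem 4.1]{ILLZ}. With $t=2\pi\|Du\|/\|u\|$ it reads
\begin{equation}\label{corr}
\|u\|_\infty^2\le\|u\|\|Du\|\cdot
\begin{cases}
1-2e^{-2t},&\dist(\alpha,\mathbb Z)=1/4,\\
1+2\cos(2\pi\alpha)e^{-t},&\dist(\alpha,\mathbb Z)>1/4.
\end{cases}
\end{equation}
In \cite{ILLZ} the fluxes $1/4$, $1/2$, $3/4$ are reduced to an estimate from
\cite{IZ}, while the others are handled by asymptotic expansions together
with computer plots. We treat all of them at once, by one application of the
Cauchy--Schwarz inequality and an explicit choice of a parameter. The use of
such a parameter goes back to \cite{Hardy}, and the idea of perturbing it to
gain a correction term comes from \cite{IZ} and \cite{ILLZ}. The proofs in
\S\S\,\ref{sec3} and \ref{sec4} use no Fourier series and quote no outside
result.

The two remaining sections contain applications. In \S\,\ref{sec5} we record
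the refined inequalities of Carlson and Landau; see \cite{Lau} for a recent
treatment of the unrefined ones. The second-order inequalities of
\cite{ILLZ} and the family with a general shift in \cite[Theorem 5.2]{ILLZ}
are not considered. In \S\,\ref{sec6} we show that the matrix inequality
\cite[Theorem 6.2]{ILLZ} follows directly from the scalar inequality
\eqref{magn}, and we recover the Lieb--Thirring estimates on cylinders. Here
only the proof is simplified. Better constants are known for a range of
fluxes \cite{IL}, and on the line the sharp constant for the sum of
eigenvalues has been found by Read and Schulz \cite{RS}.

\section{First-order inequality with zero mean}\label{sec2}

This section is independent of \S\S\,\ref{sec3} and \ref{sec4}.

\begin{theorem}\label{T:mean}
Every non-zero $2\pi$-periodic $H^1$-function of mean zero satisfies
\eqref{rem} with strict inequality. Both constants are sharp.
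\end{theorem}

\begin{proof}
Suppose first that $u$ is real, and normalize it so that
$\max u=\|u\|_\infty=1$. Put $h=\|u\|^2/(2\pi)$ and $m=-\min u$. As in the
variance bound of Bhatia and Davis \cite{BD},
$$
0\le\int_0^{2\pi}(1-u)(u+m)\,dx=2\pi(m-h).
$$
Hence $u$ takes the value $-h$ as well as the value $1$. The two
corresponding points cut the circle into two arcs, and along each of them
$(u+2h)^2$ changes by $(1+2h)^2-h^2$. Therefore
$$
1+4h+3h^2\le\int_0^{2\pi}|u+2h||u'|\,dx\le\|u+2h\|\|u'\|
=\sqrt{1+4h}\,\|u\|\|u'\|.
$$
Since
$$
(1+4h+3h^2)^2-(1+4h)(1+2h)^2=2h^2(1+4h)+9h^4>0,
$$
we get $\|u\|\|u'\|>1+2h=1+\|u\|^2/\pi$, as required.

If $u$ is complex, multiply it by a unimodular constant so that $p=\re u$ has
the same maximum modulus. Then $\|u\|_\infty^2<\|p\|\|u'\|-\|p\|^2/\pi$.
We may replace $\|p\|$ by $\|u\|$ here, because $X\|u'\|-X^2/\pi$ increases
on $0\le X\le\|u'\|$, and $\|p\|\le\|u\|\le\|u'\|$ by Wirtinger's inequality.

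For sharpness take $u=e^{-\kappa|x|}-(1-e^{-\pi\kappa})/(\pi\kappa)$ on
$[-\pi,\pi]$. As $\kappa\to\infty$ we have, up to errors $O(\kappa^{-2})$,
$$
u(0)^2=1-\frac2{\pi\kappa},\qquad
\|u\|\|u'\|=1-\frac1{\pi\kappa},\qquad
\|u\|^2=\frac1\kappa\,.
$$
So the coefficient $1$ cannot be lowered and $1/\pi$ cannot be raised.
\end{proof}

\section{Magnetic inequality}\label{sec3}

\subsection*{Normalization}
The usual change of gauge $v(x)=u(x)\exp\bigl(i\int_0^xa\bigr)$ gives
$|v|=|u|$ and $|v'|=|Du|$. It maps the admissible functions onto the
$H^1_{\mathrm{loc}}$-functions with $v(x+2\pi)=e^{2\pi i\alpha}v(x)$.
If $\alpha\in\mathbb Z$, then $v\equiv1$ shows that \eqref{magn} fails for
every constant. Otherwise, replacing $v$ by $\bar v$ if necessary, we have
\begin{equation}\label{twist}
v(x+2\pi)=e^{i\theta}v(x),\qquad
\theta:=2\pi\dist(\alpha,\mathbb Z)\in(0,\pi].
\end{equation}
If $v\not\equiv0$, translate it so that $|v|$ is maximal at $\pm\pi$, and
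multiply it by a constant so that
\begin{equation}\label{norm}
v(\pm\pi)=e^{\pm i\theta/2},\qquad\|v\|_\infty=1.
\end{equation}
From now on we work on $[-\pi,\pi]$. Inequality \eqref{magn} becomes
$\|v\|\|v'\|\ge1/K(\alpha)$.

\begin{theorem}\label{T:magn}
For $\alpha\notin\mathbb Z$ inequality \eqref{magn} holds, and the constant
\eqref{K} is sharp. If $\theta<\pi/2$, the only extremal satisfying
\eqref{norm} is
\begin{equation}\label{extr}
v(x)=\sqrt{\cos\theta}\,(\cosh\kappa x+i\sinh\kappa x),\qquad
\tanh\pi\kappa=\tan\frac\theta2\,.
\end{equation}
If $\theta\ge\pi/2$, equality holds only for $u\equiv0$.
\end{theorem}

\begin{proof}
By \eqref{norm}, $\im v$ has opposite signs at $\pm\pi$, so $v(x_0)$ is real
for some $x_0$. The curve $v^2$ thus runs from $e^{-i\theta}$ to
$e^{i\theta}$ through the point $r=v(x_0)^2\ge0$. Hence
\begin{equation}\label{length}
2\|v\|\|v'\|\ge\int_{-\pi}^\pi|(v^2)'|\,dx
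\ge|r-e^{-i\theta}|+|e^{i\theta}-r|\ge\frac2{K(\alpha)}
\end{equation}
by \eqref{Kdist}. This proves \eqref{magn}.

\emph{Equality for $\theta<\pi/2$.} We have
$$
\frac1{K(\alpha)}=\sin\theta=\im\int_{-\pi}^\pi vv'\,dx.
$$
This equals $\|v\|\|v'\|$ exactly when $v'=i\kappa\bar v$ for some
$\kappa>0$. For $v=p+iq$ the equation reads $p'=\kappa q$, $q'=\kappa p$, and
its solutions with $p(\pi)=p(-\pi)$ are $p=C\cosh\kappa x$,
$q=C\sinh\kappa x$. The boundary values in \eqref{norm} are attained
precisely for the $C$ and $\kappa$ in \eqref{extr}, and then
$|v|^2=\cos\theta\cosh2\kappa x$ is indeed maximal at $\pm\pi$.

\emph{Equality for $\theta\ge\pi/2$.} The nearest point of the ray is now $0$.
Equality in \eqref{length} would force $v(x_0)=0$ and
$|v'|=\mathrm{const}\cdot|v|$ almost everywhere, and so $v\equiv0$ by
Gronwall's lemma. On the other hand, $v=e^{-\kappa|x|}-e^{-\pi\kappa}$
vanishes at $\pm\pi$ and therefore extends to a function satisfying
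\eqref{twist}. It has $\|v\|^2\le1/\kappa$, $\|v'\|^2\le\kappa$, and
$\|v\|_\infty\to1$ as $\kappa\to\infty$. So the constant $1$ is sharp.
\end{proof}

\begin{remark}
In \eqref{extr} one has $\cosh2\pi\kappa=1/\cos\theta$. Thus $\kappa^2$ is the
number $\lambda(\alpha)$ of \cite[Theorem 3.1]{ILLZ}, and \eqref{extr} is a
closed form of the extremal given there as a series.
\end{remark}

\section{Correction term}\label{sec4}

Let $\pi/2\le\theta\le\pi$ and $b=-\cos\theta\in[0,1]$. For $s>0$ put
$$
P(s)=\frac{\sinh s}{\cosh s+b},\qquad
\rho(s)=\begin{cases}be^{-s},&b>0,\\ e^{-2s},&b=0.\end{cases}
$$
The last factor in \eqref{corr} is then $1-2\rho(t)$ in both cases. With
$y=e^{-s}$ we have
\begin{equation}\label{P}
P(s)=\frac{1-y^2}{1+2by+y^2}\le\frac{1-\rho(s)}{1+\rho(s)}\,.
\end{equation}
This is an identity for $b=0$, and for $b>0$ it follows on replacing $y^2$
by $b^2y^2$ in the numerator and the denominator.

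The next lemma is the bound that \cite{ILLZ} obtains from the Green's
function. It can be proved by a single integration.

\begin{lemma}\label{L:CS}
If $v\in H^1(-\pi,\pi)$ and $v(\pm\pi)=e^{\pm i\theta/2}$, then for every
$\kappa>0$
\begin{equation}\label{CS}
\frac{2\kappa}{\|v'\|^2+\kappa^2\|v\|^2}\le P(2\pi\kappa).
\end{equation}
Equality holds if $v''=\kappa^2v$.
\end{lemma}

\begin{proof}
Put $s=2\pi\kappa$. Since $(e^{-\kappa x}v)'=e^{-\kappa x}(v'-\kappa v)$,
$$
2(\cosh s+b)
=\biggl|\int_{-\pi}^\pi e^{-\kappa x}(v'-\kappa v)\,dx\biggr|^2
\le\frac{\sinh s}\kappa\,\|v'-\kappa v\|^2.
$$
Moreover, $\|v'-\kappa v\|^2=\|v'\|^2+\kappa^2\|v\|^2$ because
$|v(\pi)|=|v(-\pi)|$. If $v''=\kappa^2v$, then $v'-\kappa v$ is a multiple of
$e^{-\kappa x}$, and equality holds.
\end{proof}

\begin{theorem}\label{T:corr}
If $\dist(\alpha,\mathbb Z)\ge1/4$, then \eqref{corr} holds strictly for
every admissible $u\not\equiv0$. All constants are sharp: there is a family
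of admissible functions along which $t\to\infty$ and
\begin{equation}\label{sharp}
\frac{\|u\|_\infty^2}{\|u\|\|Du\|}=1-(2+o(1))\rho(t).
\end{equation}
\end{theorem}

\begin{proof}
Normalize as in \eqref{norm}, so that $t=2\pi\|v'\|/\|v\|$. Since
$$
\sqrt2\le|v(\pi)-v(-\pi)|\le\sqrt{2\pi}\,\|v'\|,\qquad\|v\|\le\sqrt{2\pi},
$$
we have $t\ge\sqrt2$. Set
$$
z=\rho(t),\qquad s=t-2z.
$$
Then $0<z\le e^{-\sqrt2}<1/4$, and so
$$
st>\sqrt2\,\bigl(\sqrt2-\tfrac12\bigr)>\tfrac54>1+z,\qquad
\rho(s)\ge ze^{2z}\ge z+2z^2.
$$
Lemma \ref{L:CS} with $\kappa=s/(2\pi)$, followed by \eqref{P}, gives
\begin{align*}
\frac1{\|v\|\|v'\|}&\le\frac12\Bigl(\frac st+\frac ts\Bigr)P(s)
=\Bigl(1+\frac{2z^2}{st}\Bigr)P(s)\\
&<\frac{1+z+2z^2}{1+z}\cdot\frac{1-z-2z^2}{1+z+2z^2}=1-2z.
\end{align*}
This is \eqref{corr}.

For sharpness let $s=2\pi\kappa\to\infty$ and take
\begin{equation}\label{test}
v(x)=\cos\frac\theta2\,\frac{\cosh\kappa x}{\cosh\pi\kappa}
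+i\sin\frac\theta2\,\frac{\sinh\kappa x}{\sinh\pi\kappa}\,.
\end{equation}
This function satisfies \eqref{norm} and gives equality in \eqref{CS}. As
$2\kappa\|v\|\|v'\|\le\|v'\|^2+\kappa^2\|v\|^2$, we find
$$
\frac1{\|v\|\|v'\|}\ge P(s)=1-(2+o(1))\rho(s).
$$
Together with \eqref{corr}, this yields \eqref{sharp} once we know that
$t-s\to0$. Now
$$
|v'|^2-\kappa^2|v|^2=\kappa^2\Bigl(\frac{\sin^2(\theta/2)}{\sinh^2\pi\kappa}
-\frac{\cos^2(\theta/2)}{\cosh^2\pi\kappa}\Bigr)=O(\kappa^2e^{-s}),
$$
while $\|v'\|^2+\kappa^2\|v\|^2=2\kappa/P(s)\sim2\kappa$. Hence
$\|v\|^2\sim1/\kappa$ and $t^2-s^2=O(\kappa^3e^{-s})\to0$.
\end{proof}

\section{Carlson--Landau inequalities}\label{sec5}

The passage to sequences is the standard one \cite{Hardy}, \cite{ILLZ}. Write
$\|c\|^2=\sum_{k\ge1}c_k^2$ and $\|c\|_1^2=\sum_{k\ge1}(k-1/2)^2c_k^2$.

\begin{corollary}
If $c_k\ge0$ and $0<\|c\|_1<\infty$, then
\begin{align*}
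\biggl(\,\sum_{k=1}^\infty c_k\biggr)^2
&<\pi\|c\|\biggl(\,\sum_{k=1}^\infty k^2c_k^2\biggr)^{1/2}-\|c\|^2,\\
\biggl(\,\sum_{k=1}^\infty c_k\biggr)^2
&<\pi\|c\|\|c\|_1\bigl(1-2e^{-2\pi\|c\|_1/\|c\|}\bigr),
\end{align*}
and the constants are sharp.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:mean} to $u=\sum c_k\cos kx$, and Theorem \ref{T:corr}
with $\theta=\pi$ to $v=\sum c_k\cos(k-\frac12)x$. The test functions of those
theorems are of this form, up to a translation and a constant factor. Their
coefficients are, respectively,
$$
c_k=\frac{1-(-1)^ke^{-\pi\kappa}}{k^2+\kappa^2}>0,\qquad
c_k=\frac1{(k-1/2)^2+\kappa^2}>0,
$$
which gives sharpness.
\end{proof}

\section{Lieb--Thirring estimates}\label{sec6}

\subsection*{Orthonormal families of vector-functions}
Let $\mathfrak h$ be a separable Hilbert space, for instance $\mathbb C^M$,
with inner product $\langle\cdot,\cdot\rangle$ linear in the first argument.
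Let $\phi_1,\dots,\phi_N$ be admissible $\mathfrak h$-valued functions that
are orthonormal in $L_2(\mathbb S^1;\mathfrak h)$, and define
$$
U(x)e=\sum_{n=1}^N\langle e,\phi_n(x)\rangle\phi_n(x),\qquad e\in\mathfrak h.
$$
The proofs in \cite{DLL} and \cite{ILLZ} repeat the derivation of the
interpolation inequality with traces of matrices. It is enough instead to
apply the scalar argument of Eden and Foias \cite{EF} to each eigenvector of
$U(x)$. A similar testing against fixed vectors is used in \cite{IL}, with a
different scalar argument.

\begin{theorem}\label{T:matrix}
For $\alpha\notin\mathbb Z$,
\begin{equation}\label{matrix}
\int_0^{2\pi}\Tr U(x)^3\,dx\le K(\alpha)^2\sum_{n=1}^N\|D\phi_n\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$, and let $\{e_j\}$ be an orthonormal basis of eigenvectors of $U(x)$,
with eigenvalues $\mu_j\ge0$. Put
$$
F_j(y)=\sum_{n=1}^N\langle e_j,\phi_n(x)\rangle\phi_n(y).
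$$
Then $\langle F_j(x),e_j\rangle=\mu_j$, and $\|F_j\|^2=\mu_j$ by
orthonormality. Inequality \eqref{magn} for the scalar function
$\langle F_j(\cdot),e_j\rangle$ gives
$\mu_j^2\le K(\alpha)\mu_j^{1/2}\|DF_j\|$, that is,
$\mu_j^3\le K(\alpha)^2\|DF_j\|^2$. Summing over $j$, we obtain
$$
\Tr U(x)^3\le K(\alpha)^2\sum_{n,l=1}^N
\langle\phi_l(x),\phi_n(x)\rangle\,(D\phi_n,D\phi_l)_{L_2}.
$$
The basis no longer appears, and integration in $x$ gives \eqref{matrix}.
\end{proof}

\begin{remark}
The same lines turn a scalar inequality
$\|f\|_\infty^2\le C\|f\|^{2-1/m}\|f^{(m)}\|^{1/m}$, on the line or for
periodic functions of mean zero, into
$\int\Tr U^{2m+1}\le C^{2m}\sum_n\|\phi_n^{(m)}\|^2$. This is
\cite[Theorem 6.1]{ILLZ}.
\end{remark}

The remaining steps are standard and are the same as in \cite{ILLZ}. We write
$H_-=\max(-H,0)$ and
$$
L^{\mathrm{cl}}_{\gamma,d}
=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}\,.
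$$

\begin{corollary}\label{C:circle}
Let $\gamma\ge1$ and $\alpha\notin\mathbb Z$, and let $W(x)\ge0$ be a
measurable family of compact operators in $\mathfrak h$ with
$\Tr W^{\gamma+1/2}\in L_1(0,2\pi)$. Then
\begin{equation}\label{circle}
\Tr(D^2-W)_-^\gamma\le\frac\pi{\sqrt3}K(\alpha)L^{\mathrm{cl}}_{\gamma,1}
\int_0^{2\pi}\Tr W(x)^{\gamma+1/2}\,dx.
\end{equation}
\end{corollary}

\begin{proof}
Put $X=\int\Tr U^3$ and $Y=\int\Tr W^{3/2}$. By \eqref{matrix} and H\"older's
inequality for traces, every orthonormal family satisfies
$$
\sum_{n=1}^N\bigl((W\phi_n,\phi_n)_{L_2}-\|D\phi_n\|^2\bigr)
\le Y^{2/3}X^{1/3}-\frac X{K(\alpha)^2}\le\frac{2K(\alpha)}{3\sqrt3}\,Y.
$$
By the variational principle this is the case $\gamma=1$. For $\gamma>1$ we
follow Aizenman and Lieb \cite{AL}. Apply the case $\gamma=1$ to
$(W-\tau)_+$, use $D^2-W+\tau\ge D^2-(W-\tau)_+$, and integrate over $\tau>0$
with weight $\gamma(\gamma-1)\tau^{\gamma-2}$. This integration turns
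$(w-\tau)_+$ into $w^\gamma$, and $(w-\tau)_+^{3/2}$ into
$\frac{3\pi}2L^{\mathrm{cl}}_{\gamma,1}w^{\gamma+1/2}$, which gives
\eqref{circle}.
\end{proof}

\subsection*{Operators on $\mathbb T^{d_1}\times\mathbb R^{d_2}$}
For the non-compact directions we quote the known estimate
\begin{equation}\label{line}
\Tr\Bigl(-\frac{d^2}{dy^2}-W\Bigr)_-^\gamma
\le C_\gamma L^{\mathrm{cl}}_{\gamma,1}
\int_{\mathbb R}\Tr W(y)^{\gamma+1/2}\,dy
\end{equation}
for operator-valued potentials $W\ge0$ on the line. It holds with
$C_\gamma=2$ for $\gamma\ge1/2$ \cite{HLW}, and with $C_\gamma=1$ for
$\gamma\ge3/2$ \cite{LW}. Let $d_1\ge1$, $d=d_1+d_2$, and
$$
\mathcal H=\sum_{j=1}^{d_1}\bigl(i\partial_{x_j}-a_j(x_j)\bigr)^2
-\Delta_y-V(x,y),
$$
where the fluxes $\alpha_j$ of the potentials $a_j$ are not integers.

\begin{theorem}
If $\gamma\ge1$ and $0\le V\in L_{\gamma+d/2}$, then
$$
\Tr\mathcal H_-^\gamma\le\Bigl(\frac\pi{\sqrt3}\Bigr)^{d_1}
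L^{\mathrm{cl}}_{\gamma,d}\prod_{j=1}^{d_1}K(\alpha_j)
\int_{\mathbb T^{d_1}\times\mathbb R^{d_2}}V^{\gamma+d/2}\,dx\,dy.
$$
If $d_2\ge1$ and $1/2\le\gamma<1$, the same holds with the right-hand side
doubled.
\end{theorem}

\begin{proof}
By approximation we may take $V$ smooth and compactly supported. We use the
lifting argument of Laptev and Weidl \cite{LW}. Single out one variable $\xi$
and write $\mathcal H=T_\xi+\mathcal H'(\xi)$, where $T_\xi$ is the kinetic
term in $\xi$ and $\mathcal H'(\xi)$ acts in the other variables. Since
$\mathcal H\ge T_\xi-\mathcal H'(\xi)_-$, estimate \eqref{circle} or
\eqref{line} bounds $\Tr\mathcal H_-^\gamma$ by a multiple of
$\int\Tr\mathcal H'(\xi)_-^{\gamma+1/2}\,d\xi$. Thus each step removes one
variable and raises the exponent by $1/2$.

For $\gamma\ge1$ remove the periodic variables first. The exponent is then at
least $3/2$, so \eqref{line} applies to the others with constant $1$. For
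$1/2\le\gamma<1$ begin with one non-compact variable, at the cost of a factor
$2$, and continue as before. Finally,
$\prod_{l=0}^{d-1}L^{\mathrm{cl}}_{\gamma+l/2,1}=L^{\mathrm{cl}}_{\gamma,d}$.
\end{proof}

\end{document}
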